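\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notn}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}

\begin{document}

\title[Periodicity of Normal Monomial Ideals]
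{Sharp Bounds for the Periodicity of Normal Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13B22; Secondary 13A30, 13F20, 52B20}

\begin{abstract}
Let $I(\blam)$ be the integral closure of
$(x_1^{\lambda_1},\ldots,x_n^{\lambda_n})$, let
$\ell=\lcm(\lambda_1,\ldots,\lambda_{n-1})$, and obtain $\blam'$ from $\blam$
by adding $\ell$ to $\lambda_n$. Reid, Roberts and Vitulli proved that
normality passes from $I(\blam)$ to $I(\blam')$ when $\lambda_n\ge\ell$, and
left open whether this bound is sharp. We prove, with no hypothesis on
$\lambda_n$, that $I(\blam')$ is normal if and only if $I(\blam)$ and a certain
rectangular simplex are normal. We then lower the bound. Let $m$ be the least
of $\lambda_1,\ldots,\lambda_{n-1}$ that exceeds $1$. For $n=3$ it suffices
that $\lambda_3\ge\ell/m-1$, and this is best possible. For $n\ge4$ the bound
$\ell$ can always be lowered, but no bound $\gamma\ell$ with a constant
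$\gamma<1$ is valid. We obtain a bound of the form
$\max\{C_n\ell/m,\ \ell-c_nm^2\}$ and show that both terms are optimal up to
the constants. For $n=4$ we also give a version of the second term that is
exactly attained.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we study how the normality of the ideal
$$I(\blam)=\overline{(x_1^{\lambda_1},\ldots,x_n^{\lambda_n})}
\subseteq K[x_1,\ldots,x_n]$$
depends on one of the exponents. Here $K$ is a field,
$\blam=(\lambda_1,\ldots,\lambda_n)$ is a vector of positive integers, the bar
denotes integral closure, and an ideal is called normal if each of its powers
is integrally closed. Put
$$\bmu=(\lambda_1,\ldots,\lambda_{n-1}),\qquad
\ell=\lcm(\lambda_1,\ldots,\lambda_{n-1}),\qquad
\blam'=(\bmu,\lambda_n+\ell).$$

A companion of $I(\blam)$ is the polytopal semigroup ring $K[S(\blam)]$ of the
rectangular simplex with vertices $0,\lambda_1\e_1,\ldots,\lambda_n\e_n$.
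Bruns and Gubeladze \cite[Theorem 1.6]{BG} showed that the normality of this
ring depends only on $\bmu$ and on $\lambda_n$ modulo $\ell$. Reid, Roberts and
Vitulli found the following counterpart for ideals.

\begin{theorem}\label{RRV}{\rm\cite[Theorem 5.1]{RRV}}
The normality of $I(\blam')$ implies that of $I(\blam)$. The converse holds
when $\lambda_n\ge\ell$.
\end{theorem}

They observed that the converse fails for $(2,3,1)$ and for $(2,3,5,6)$, and
that either one of $I(\blam)$ and $K[S(\blam)]$ can be normal without the other
\cite[Examples 5.2 and 5.9]{RRV}. Two questions remain, the second of which is
raised at the end of their paper.

\begin{question}\label{q1}
What exactly must be added to the normality of $I(\blam)$ to obtain that of
$I(\blam')$?
\end{question}

\begin{question}\label{q2}
Is the bound $\lambda_n\ge\ell$ sharp?
\end{question}

The answer to Question \ref{q1} is the normality of $K[S(\bmu,s)]$, where
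$s\equiv-\lambda_n\pmod\ell$ (Theorem \ref{reciprocity}). Thus the ideal is
tied to a rectangular simplex after all, once the sign of the last exponent is
reversed.

The answer to Question \ref{q2} depends on $n$. Let $m$ be the least entry of
$\bmu$ that exceeds $1$. Our main result, Theorem \ref{main}, says that for
$n=3$ the converse in Theorem \ref{RRV} holds as soon as
$$\lambda_3\ge\frac{\ell}{m}-1 .$$
It fails for infinitely many $\blam$ with $\lambda_3=\ell/m-2$. For arbitrary
$n$ the converse holds when
$$\lambda_n\ge\min\Bigl\{\frac12,\frac{n-1}{m}\Bigr\}\,\ell
\qquad\mbox{and}\qquad \lambda_n\ge\ell-\frac{m(m+n)}{2n-2}.$$
In particular $\lambda_n\ge\ell-1$ is always enough. On the other hand, for
every $n\ge4$ there are counterexamples with $\lambda_n/\ell$ arbitrarily close
to $1$ and with $\lambda_n>\ell-5m^2$ (Corollary \ref{optimal}). For $n=4$ and
$\lambda_4\ge\ell/2$ we find a lower bound for $\ell-\lambda_4$ in a
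counterexample that is attained infinitely often. We do not determine the best
constants for general $n$.

There is a good deal of later work on these ideals and simplices. Al-Ayyoub
\cite{Al} proved that $I(\blam)$ is normal when the $\lambda_i$ take at most two
values. Ataka and Matsuoka \cite{AM} proved the normality of integrally closed
monomial ideals of height three in $K[x,y,z]$ with at most seven generators.
Adeyemo, Bunnett and Levic\'an-Santib\'a\~nez \cite{ABL} extended the theorem of
Bruns and Gubeladze to the normality index of the simplex. Muller and Paemurru
\cite{MP} give criteria for both kinds of normality in the language of weighted
projective spaces and weighted blowups. There is also the thesis of Coughlin
\cite{Cou}, which we have not been able to consult. We know of no earlier
improvement of the bound in Theorem \ref{RRV}.

The paper is arranged as follows. Section 2 collects the standard facts that we
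use. In section 3 we express both normality conditions in a single monoid and
answer Question \ref{q1}. In section 4 we prove an exchange lemma for a minimal
obstruction to normality. In section 5 we deduce the bounds and construct the
examples that show their sharpness.

\smallskip
\textbf{Conventions.} We assume that $n\ge3$ and $\ell>1$, since otherwise
$I(\blam)$ and $I(\blam')$ are both normal. The symbols $\bmu,\ell,m,\blam'$ keep
the meanings above. We let $s$ be the least positive integer congruent to
$-\lambda_n$ modulo $\ell$, and we put $\blam^*=(\bmu,s)$. Thus
$s=\ell-\lambda_n$ if $\lambda_n<\ell$. The set $\N$ contains $0$, the $\e_i$ are
the unit vectors, and inequalities between vectors are meant coordinatewise.
For $\balpha=(a_1,\ldots,a_n)$ we write
$(1/\blam)\cdot\balpha=\sum a_i/\lambda_i$. The fractional part of $x$ is
$\{x\}$, and $\langle p,q\rangle=\N p+\N q$.

\section{Background}

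We use normality only through the following description.

\begin{lemma}\label{criteria}
{\rm(a)} $I(\blam)$ is normal if and only if, for all $d\ge1$, every
$\balpha\in\N^n$ with $(1/\blam)\cdot\balpha\ge d$ is a sum of $d$ vectors
$\bbeta\in\N^n$ with $(1/\blam)\cdot\bbeta\ge1$.

{\rm(b)} $K[S(\blam)]$ is normal if and only if, for all $d\ge1$, every
$\balpha\in\N^n$ with $(1/\blam)\cdot\balpha\le d$ is a sum of $d$ vectors
$\bbeta\in\N^n$ with $(1/\blam)\cdot\bbeta\le1$.
\end{lemma}

\begin{proof}
Part (a) is \cite[Lemma 4.3]{RRV}. The monoid $S(\blam)$ is generated by the
vectors $(\bbeta,1)$ with $\bbeta$ as in (b), and its group is $\Z^{n+1}$. So (b)
is the usual criterion that an affine monoid ring is normal exactly when the
monoid is the intersection of its group and its cone \cite[Section 6.1]{BH}.
\end{proof}

\begin{remark}\label{repeat}
Repeating an entry of $\blam$ does not affect the normality of $I(\blam)$ (see
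also \cite{MP}). Indeed, the inequalities in (a) involve only the sum of the two
coordinates in question, and any decomposition of that sum can be distributed
over the two coordinates.
\end{remark}

We also need two classical facts. The first is the symmetry of a numerical
semigroup with two generators, due to Sylvester. The second is Dirichlet's
approximation theorem.

\begin{lemma}\label{sylvester}
Let $p,q$ be relatively prime positive integers and let $\epsilon\in\Z$. Then
$pq-\epsilon\in\langle p,q\rangle$ if and only if $\epsilon$ is not of the form
$iq+jp$ with integers $i,j\ge1$. In particular this holds if $\epsilon<p+q$.
\end{lemma}

\begin{lemma}\label{dirichlet}
For a real number $\theta$ and a positive integer $A$ there are integers $u,v$
with $1\le u\le A$ and $|u\theta-v|\le1/(A+1)$.
\end{lemma}

\section{Normality of $I(\blam')$ and $K[S(\blam^*)]$}

\begin{definition}
Let
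$$G=\{\y\in\Q^n\mid\lambda_iy_i\in\Z\mbox{ for }i<n,\ \ y_1+\cdots+y_n\in\Z\},$$
and let $P$ be the monoid of all $\y\ge0$ in $G$. Note that $\ell\y\in\Z^n$ for
$\y\in G$. The \emph{degree} of $\y\in G$ is $\sum y_i$, and its \emph{excess} is
$$\ex(\y)=\lceil\lambda_ny_n\rceil-\lambda_ny_n=\{sy_n\}\in[0,1).$$
An element $\y\in P$ of degree $d$ \emph{splits} if it is a sum of $d$ elements
of $P$ of degree $1$ whose excesses add up to $\ex(\y)$.
\end{definition}

The excess is additive modulo $1$, and $\ex(\e_i)=0$ for all $i$. Elements of
$P$ of degree $0$ or $1$ split. Neither $P$ nor the excess changes when $\blam$
is replaced by $\blam'$. Up to scale, the excess is a distance from the skew
facet, a quantity used in \cite{BG} and \cite{Kat}. Its invariance also
underlies the proof of Theorem \ref{RRV} in \cite{RRV}.

\begin{lemma}\label{translate}
{\rm(a)} If $I(\blam)$ is normal, then $I(\bmu)$ is normal and every $\y\in P$
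with $\ex(\y)<\lambda_n/\ell$ splits.

{\rm(b)} If $I(\bmu)$ is normal and every element of $P$ splits, then $I(\blam)$
is normal.

{\rm(c)} $K[S(\blam^*)]$ is normal if and only if every element of $P$ splits.
\end{lemma}

\begin{proof}
For $\balpha\in\N^n$ and $d\ge1$ let $\pi(\balpha,d)$ be the element $\y\in G$ of
degree $d$ with $y_i=a_i/\lambda_i$ for $i<n$. The map $\pi$ is additive and
does not involve $a_n$. We have
$$(1/\blam)\cdot\balpha\ge d\iff a_n\ge\lambda_ny_n,\qquad
(1/\blam^*)\cdot\balpha\le d\iff a_n\le sy_n.$$

(a) Lemma \ref{criteria}(a) with $a_n=0$ shows that $I(\bmu)$ is normal. Given
$\y\ne0$ as in the statement, write $\y=\pi(\balpha,d)$ with
$a_n=\lceil\lambda_ny_n\rceil$. Decompose $\balpha=\bbeta^1+\cdots+\bbeta^d$ as in
Lemma \ref{criteria}(a), and put $\bb^k=\pi(\bbeta^k,1)$. The numbers
$\beta^k_n-\lambda_nb^k_n$ are nonnegative and have sum $\ex(\y)<1$, so they are
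the excesses of the $\bb^k$. If $b^k_n<0$, then $b^k_n\le-1/\ell$, and the $k$th
of these numbers is at least $\lambda_n/\ell>\ex(\y)$. This is impossible. So all
$\bb^k$ lie in $P$, and $\y$ splits.

(b) Let $(1/\blam)\cdot\balpha\ge d$ and $\y=\pi(\balpha,d)$. If $y_n\le0$, the
normality of $I(\bmu)$ gives the required decomposition of $\balpha$. Otherwise
take a splitting $\y=\sum\bb^k$. Then
$\sum\lceil\lambda_nb^k_n\rceil=\lceil\lambda_ny_n\rceil\le a_n$. Hence we can
write $\balpha=\sum\bbeta^k$ with $\pi(\bbeta^k,1)=\bb^k$ and
$\beta^k_n\ge\lambda_nb^k_n$.

(c) Suppose that every element of $P$ splits and that
$(1/\blam^*)\cdot\balpha\le d$. Then $\y=\pi(\balpha,d)$ lies in $P$, and a
splitting $\y=\sum\bb^k$ satisfies
$\sum\lfloor sb^k_n\rfloor=\lfloor sy_n\rfloor\ge a_n$. So we can write
$\balpha=\sum\bbeta^k$ with $\pi(\bbeta^k,1)=\bb^k$ and
$0\le\beta^k_n\le sb^k_n$.

Conversely, suppose that the ring is normal, and write a nonzero $\y\in P$ as
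$\pi(\balpha,d)$ with $a_n=\lfloor sy_n\rfloor$. Decompose
$\balpha=\sum\bbeta^k$ by Lemma \ref{criteria}(b). The elements
$\bb^k=\pi(\bbeta^k,1)$ lie in $P$. The nonnegative numbers $sb^k_n-\beta^k_n$
have sum $\ex(\y)<1$, so they are the excesses of the $\bb^k$. Thus $\y$ splits.
\end{proof}

\begin{theorem}\label{reciprocity}
For every $\blam$ the following are equivalent.
\begin{enumerate}
\item[(a)] $I(\blam')$ is normal.
\item[(b)] $I(\blam)$ and $K[S(\blam^*)]$ are normal.
\item[(c)] $I(\bmu)$ is normal and every element of $P$ splits.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $(\lambda_n+\ell)/\ell>1$, parts (a) and (b) of Lemma \ref{translate},
applied to $\blam'$, show that (a) is equivalent to (c). The same lemma, applied
to $\blam$, shows that (b) is equivalent to (c).
\end{proof}

For instance, the failures of normality of $I(2,3,7)$ and of $K[S(2,3,5)]$, both
noted in \cite[Example 5.2]{RRV}, are equivalent to each other. Theorem
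\ref{RRV} follows from Theorem \ref{reciprocity} and Lemma \ref{translate}(a).

\section{Critical Elements}

In this section we suppose that some element of $P$ does not split.

\begin{definition}
Among the elements of $P$ that do not split, take those of least excess, among
these those of least degree, and among these the lexicographically least. We
call it the \emph{critical element} and denote it by $\y$. Its degree $d$ is at
least $2$. A \emph{low point} is an element $\bb\in P$ of degree $1$ with
$\ex(\bb)\le\ex(\y)$.
\end{definition}

\begin{lemma}\label{exchange}
{\rm(a)} No low point $\bb$ satisfies $\bb\le\y$. In particular $y_i<1$ for
all~$i$.

{\rm(b)} Let $\bb$ be a low point with $b_i+y_i\ge1$ and $b_k\le y_k$ for all
$k\ne i$. Then $\y+\e_i-\bb$ is an element of $P$ that does not split, and
$\ex(\bb)=0$.

{\rm(c)} Let $\z=\xi(\e_i-\e_j)\in G$, where $i\ne j$ and
$0<\xi\le\min\{y_i,y_j\}$. Then both $\ex(\z)$ and $\ex(-\z)$ are greater than
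$\ex(\y)$.
\end{lemma}

\begin{proof}
(a) Otherwise $\y-\bb$ lies in $P$ and has degree $d-1$ and excess
$\ex(\y)-\ex(\bb)$. It splits by the choice of $\y$, and hence so does $\y$. The
second assertion holds because each $\e_i$ is a low point.

(b) The element $\y+\e_i-\bb$ lies in $P$ and has degree $d$ and excess
$\ex(\y)-\ex(\bb)$. Suppose that it splits. Each of the $d$ summands is a low
point whose $k$th coordinate is at most $y_k$ for $k\ne i$. By (a) its $i$th
coordinate is greater than $y_i$. Adding, we get $y_i+1-b_i>dy_i\ge2y_i$,
contrary to $b_i+y_i\ge1$. So the element does not split, and the minimality of
$\ex(\y)$ forces $\ex(\bb)=0$.

(c) By symmetry it is enough to exclude $\ex(\z)\le\ex(\y)$. In that case
$\e_j+\z$ is a low point that satisfies the hypothesis of (b) for the index $j$.
Therefore $\y-\z$ does not split and $\ex(\z)=0$. Then $\ex(-\z)=0$ too, and in
the same way $\y+\z$ does not split. Both $\y+\z$ and $\y-\z$ have the excess and
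degree of $\y$, and one of them precedes $\y$ lexicographically. This is a
contradiction.
\end{proof}

\begin{cor}\label{half}
If $\ex(\y)\ge1/2$, then $y_n<1/\lambda_k$ for every $k<n$ with $y_k>0$.
\end{cor}

\begin{proof}
We have $y_k\ge1/\lambda_k$, and one of $\pm(\e_k-\e_n)/\lambda_k$ has excess at
most $1/2$. Now apply Lemma \ref{exchange}(c).
\end{proof}

\begin{cor}\label{twolarge}
Suppose that $y_i>1/2$ and $y_j>1/2$, where $1\le i<j\le n$.
\begin{enumerate}
\item[(a)] No low point $\bb$ of positive excess has $b_k\le y_k$ for all
$k\ne i,j$.
\item[(b)] No low point has support equal to $\{i,j\}$.
\item[(c)] The integers $\lambda_i$ and $\lambda_j$ are relatively prime.
\end{enumerate}
\end{cor}

\begin{proof}
For a low point $\bb$, one of $b_i,b_j$ is at most $1/2$. By symmetry let it be
$b_j$. If $\bb$ is as in (a), then $b_i>y_i>1/2$ by Lemma \ref{exchange}(a), and
Lemma \ref{exchange}(b) gives $\ex(\bb)=0$. If $\bb$ is as in (b), then
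$\bb-\e_i=b_j(\e_j-\e_i)$ contradicts Lemma \ref{exchange}(c). Finally, if $g>1$
divides $\lambda_i$ and $\lambda_j$, then $\frac1g\e_i+(1-\frac1g)\e_j$ lies in
$P$ and has excess $0$, whether or not $j=n$. This contradicts (b).
\end{proof}

\section{Passing from $I(\blam)$ to $I(\blam')$}

Here is our main result.

\begin{theorem}\label{main}
Suppose that $I(\blam)$ is normal. Then $I(\blam')$ is normal in each of the
following cases.
\begin{enumerate}
\item[(a)] $n=3$ and $\lambda_3\ge\ell/m-1$.
\item[(b)] $n=4$, $\lambda_4\ge\ell/2$, and $\lambda_4>\ell-\lambda_i\lambda_j$
whenever $\lambda_i,\lambda_j$ are relatively prime entries of $\bmu$ that are
greater than $1$.
\item[(c)] $n$ is arbitrary,
$$\lambda_n\ge\min\Bigl\{\frac12,\frac{n-1}{m}\Bigr\}\,\ell
\qquad\mbox{and}\qquad\lambda_n\ge\ell-\frac{m(m+n)}{2n-2}.$$
\end{enumerate}
\end{theorem}

By (a), the condition $\lambda_3\ge\max\{\lambda_1,\lambda_2\}$ is sufficient in
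three variables. The vector $(2,3,5,6)$ of \cite{RRV} shows that its analogue
fails in four. Before turning to the proof we check that (a) is sharp.

\begin{example}\label{three}
Let $k$ be an odd positive integer and let
$$\blam=\bigl((k+1)^2,\ (k+1)(k+2),\ k\bigr).$$
Then $\ell=(k+1)^2(k+2)$ and $\lambda_3=\ell/m-2$. We claim that $I(\blam)$ is
normal and $I(\blam')$ is not.

Let $(1/\blam)\cdot\balpha\ge d\ge2$. By induction on $d$, it suffices for
normality to find $\bbeta\le\balpha$ in $\N^3$ with $(1/\blam)\cdot\bbeta=1$. If
$a_3\ge k$ take $k\e_3$. Otherwise $a_1/\lambda_1+a_2/\lambda_2\ge1+1/k$, so
$a_1/(k+1)+a_2/(k+2)>k+2$. The integer parts of these two fractions have sum at
least $k+1$, and we can take $\bbeta=(i(k+1),j(k+2),0)$ with $i+j=k+1$.

The element $(1/\lambda_1,\ 1-1/\lambda_2,\ 1-1/\ell)$ of $P$ has degree $2$ and
excess $k/\ell<1/\lambda_2$. In a splitting, one summand $\bb$ has $b_1=0$. Its
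excess $\{kb_2\}$ is a multiple of $1/\lambda_2$, so it is $0$. As $k$ is prime
to $\lambda_2$, we get $\bb=\e_2$ or $\bb=\e_3$, which is impossible. By Theorem
\ref{reciprocity}, $I(\blam')$ is not normal. For instance, $I(16,20,3)$ is
normal and $I(16,20,83)$ is not.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $I(\blam')$ is not normal. By Theorem \ref{reciprocity} and Lemma
\ref{translate}(a), there is a critical element $\y$, and
\begin{equation}\label{big}
\ex(\y)\ge\lambda_n/\ell .
\end{equation}
In particular $\lambda_n<\ell$ and $s=\ell-\lambda_n$. All coordinates of $\y$
are less than $1$ and their sum is at least $2$, so at least three of them are
positive. If $k<n$ and $y_k>0$, then $\lambda_k\ge m$ and
$1/\lambda_k\le y_k\le1-1/\lambda_k$.

\smallskip
(a) Here all coordinates of $\y$ are positive and at least two are greater than
$1/2$. Put $w_i=\ell/\lambda_i$ for $i=1,2$. These two integers are relatively
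prime, and the hypothesis says that $\lambda_3\ge\max\{w_1,w_2\}-1$.

Suppose first that $y_1,y_2>1/2$. By Corollary \ref{twolarge}(c),
$\ell=\lambda_1\lambda_2$, and we may assume that $\lambda_1<\lambda_2$. Then
$\lambda_3\ge\lambda_2-1\ge\lambda_1$. Let $\delta$ be the largest integer less
than $\ell/\lambda_3$, so that $1\le\delta<\lambda_2$. By Lemma \ref{sylvester}
there is $\bb\in P$ of degree $1$ with $b_3=\delta/\ell$. We have
$$b_3<1/\lambda_1\le1-y_1<y_3,\qquad
0<\ex(\bb)=1-\lambda_3\delta/\ell\le\lambda_3/\ell .$$
In view of (\ref{big}), this contradicts Corollary \ref{twolarge}(a).

In the remaining case we may number the first two variables so that
$y_1,y_3>1/2$. Then $\lambda_3$ is prime to $\lambda_1$. Choose $0<u<\lambda_1$
with $u\lambda_3\equiv1\pmod{\lambda_1}$. The point
$(u/\lambda_1,\,0,\,1-u/\lambda_1)$ has excess $w_1/\ell$, and it is not low by
Corollary \ref{twolarge}(b). Hence $w_1>\lambda_3$. The hypothesis now gives
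$\lambda_3=w_1-1$ and $w_1\ge w_2$. Since $w_1\ge2$ is prime to $w_2$, in fact
$w_1>w_2$. Therefore the points
$$\bb=\Bigl(\frac{v}{\lambda_1},\ \frac1{\lambda_2},\
1-\frac{v}{\lambda_1}-\frac1{\lambda_2}\Bigr),\qquad v=0,\ldots,\lambda_1-1,$$
lie in $P$. The integer $\ell\,\ex(\bb)$ is the residue of $\lambda_3(vw_1+w_2)$
modulo $\ell$. As $v$ varies, it runs through all the residues that are
congruent to $\lambda_3w_2\equiv-w_2$ modulo $w_1$. For some $v$ it is therefore
$w_1-w_2$, which lies between $1$ and $\lambda_3$. This $\bb$ is a low point of
positive excess with $b_2\le y_2$, contrary to Corollary \ref{twolarge}(a).

\smallskip
(b) We may assume that $y_1\ge y_2\ge y_3$. By (\ref{big}) and Corollary
\ref{half}, $y_4<1/\lambda_1\le1-y_1$. Hence $y_2+y_3>1$, and so $y_1,y_2>1/2$.
Thus $\lambda_1$ and $\lambda_2$ are greater than $1$ and relatively prime. Their
product $N$ divides $\ell$, and $s<N$ by hypothesis.

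Write $y_4=r/N+\rho$ with $r\in\N$ and $0\le\rho\le1/N-1/\ell$. Then
$r<\lambda_2$, so Lemma \ref{sylvester} gives $\bb\in P$ of degree $1$ with
$b_3=0$ and $b_4=r/N$. Now
$$0\le s\rho\le s/N-s/\ell<1-s/\ell=\lambda_4/\ell\le\ex(\y).$$
It follows that $\ex(\bb)=\ex(\y)-s\rho$. So $\bb$ is a low point of positive
excess, contrary to Corollary \ref{twolarge}(a).

\smallskip
(c) Let $y_i$ and $y_j$ be two largest coordinates of $\y$. Both are greater than
$1/(n-1)$.

Suppose first that one of the two indices, say $i$, is $n$. There is a third
index $k$ with $y_k>0$, and $y_n\ge y_k\ge1/\lambda_k$. By (\ref{big}) and
Corollary \ref{half} we have $\lambda_n<\ell/2$. The first inequality in (c) then
gives $(n-1)/m\le\lambda_n/\ell$. In particular
$A=\lfloor\lambda_j/(n-1)\rfloor$ is positive. By Lemma \ref{dirichlet} there
are integers $u,v$ with $1\le u\le A$ and
$$\Bigl|\frac{u\lambda_n}{\lambda_j}-v\Bigr|\le\frac1{A+1}<\frac{n-1}{\lambda_j}
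\le\frac{\lambda_n}{\ell}.$$
Thus one of $\pm(u/\lambda_j)(\e_j-\e_n)$ has excess less than $\ex(\y)$. Since
$u/\lambda_j\le1/(n-1)$, this contradicts Lemma \ref{exchange}(c).

Now suppose that $i,j<n$, with $y_i\le y_j$. The integer $A=\lambda_iy_i$
satisfies $(n-1)A\ge m+1$, so $A+1\ge(m+n)/(n-1)$. Apply Lemma \ref{dirichlet} to
$\theta=\lambda_j/\lambda_i$, and put $\xi_i=u/\lambda_i$, $\xi_j=v/\lambda_j$
and $\eta=|\xi_i-\xi_j|$. Since $0<u\theta\le\lambda_jy_j\in\Z$ and
$|u\theta-v|\le1/2$, we have
$$0<\xi_i\le y_i,\qquad 0\le\xi_j\le y_j .$$
By the second inequality in (c),
$$\eta\le\frac1{\lambda_j(A+1)}\le\frac{n-1}{m(m+n)}\le\frac1{2s}.$$
If $\eta=0$, then $\xi_i(\e_i-\e_j)$ lies in $G$ and has excess $0$, contrary to
Lemma \ref{exchange}(c). So $\eta\ge1/\ell$, whence
$s\eta+s/\ell\le2s\eta\le1$. Therefore
$$0<s\eta\le\lambda_n/\ell\le\ex(\y)=\{sy_n\}\le sy_n .$$
After interchanging $i$ and $j$ if necessary, we have $\xi_i>\xi_j$. Then
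$$\bb=(1-\xi_i)\e_i+\xi_j\e_j+\eta\,\e_n$$
is a low point of excess $s\eta>0$ with $b_j\le y_j$, $b_n\le y_n$ and
$b_i+y_i\ge1$. This contradicts Lemma \ref{exchange}(b).
\end{proof}

We turn to the sharpness of (b) and (c). We need an element of $P$ that does not
split, although all elements of smaller excess do, and its excess must be close
to $1$. That such elements might exist was suggested by Katth\"an's rectangular
simplices whose holes lie far from the skew facet \cite{Kat}. The family below
is a different one.

\begin{notn}\label{family}
Let $h\ge2$ be an integer with $h\not\equiv1\pmod5$. Put
$$g_1=3,\quad g_2=6h-4,\quad p_1=12h^2-6h-1,\quad q_1=6h-1,$$
$$p=g_1p_1,\quad q=g_2q_1,\quad g=g_1g_2,\quad W=p_1q_1,\quad N=pq=gW,$$
and let $c=p+q-1$ and $D=p-q=12h-7$. Expanding, we find
$$c=4gh,\qquad W=hc+1,\qquad h<D,\qquad hD<q.$$
Moreover $p\equiv1\pmod{g_2}$ and $p\equiv-5\pmod{q_1}$. As $5$ does not divide
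$q_1$, the integers $p$ and $q$ are relatively prime.
\end{notn}

\begin{prop}\label{four}
Let $\blam=(p,\ q,\ gh,\ (h-1)N)$. Then $\ell=hN$, the ideal $I(\blam)$ is
normal, and $I(\blam')$ is not normal.
\end{prop}

For $h=2$ this says that $I(105,88,48,9240)$ is normal, while
$I(105,88,48,27720)$ is not. The proof uses two lemmas.

\begin{lemma}\label{weights}
We have $N-\epsilon\in\langle p,q\rangle$ if $\epsilon=1$, if $\epsilon=cr$ with
$1\le r<h$, and if $\epsilon=cr+1$ with $2\le r\le h$. In particular
$N-W\in\langle p,q\rangle$.
\end{lemma}

\begin{proof}
We use Lemma \ref{sylvester}, which settles $\epsilon=1$ at once. In the other
cases $\epsilon=r(p+q)-r'$ with $1\le r\le h$ and $1\le r'<h$. Suppose that
$\epsilon=iq+jp$ with $i,j\ge1$. Then $j<2r$, because $q<p$, and
$$(i+j-2r)q=(r-j)D-r'.$$
The right side has absolute value less than $hD<q$, so it is zero. But $D$ does
not divide $r'$.
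\end{proof}

\begin{lemma}\label{pieces}
Consider a finite collection of pieces of weights $q$, $p$, $W$ and $1$, together
with at most one special piece, whose weight $\epsilon$ satisfies
$0<\epsilon\le W$ and $N-\epsilon\in\langle p,q\rangle$. If the total weight is
at least $dN$, where $d\ge1$, then the collection can be divided into $d$ parts,
each of weight at least $N$.
\end{lemma}

\begin{proof}
Call the special piece and the pieces of weights $W$ and $1$ \emph{extra}. Take
a counterexample with $d$ minimal and, subject to this, with the fewest extra
pieces. Then $d\ge2$, and no subcollection has weight exactly $N$.

Let $n_1,n_2,n_3,n_4$ be the numbers of nonspecial pieces of weights $q,p,W,1$
respectively. Then $n_1<p$, $n_2<q$ and $n_3<g$. Also $n_4<W$. For otherwise take
a maximal subcollection of weight at most $N$ among the other pieces. Either it
contains all of them or its weight exceeds $N-W$, and in both cases pieces of
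weight $1$ bring it up to $N$. So the total weight $E$ of the extra pieces and
the weight $\sigma=qn_1+pn_2$ of the rest satisfy
\begin{equation}\label{Esigma}
E<(n_3+2)W\le N+W,\qquad (d-1)N-W<\sigma<2N.
\end{equation}

If $d\ge3$, then $E>N$, so $n_3\ge g-1\ge g_1$. Moreover
$pn_2>N-W>N-g_1W=p(q-q_1)$. Thus we can select $g_1$ pieces of weight $W$ and
$q-q_1$ of weight $p$, and these have total weight $N$. Hence $d=2$.

We claim the following.
\begin{enumerate}
\item[$(*)$] Let $T$ be a nonempty set of extra pieces of total weight
$N-qu_1-pu_2$, where $u_1,u_2\in\N$. If $u_2\le n_2$, then
$n_1<\min\{u_1,p-u_1\}$. If $u_1\le n_1$, then $n_2<\min\{u_2,q-u_2\}$.
\end{enumerate}
The two statements have the same proof, so let $u_2\le n_2$. Then $n_1<u_1$,
since no subcollection has weight $N$. Replace $T$ and $u_2$ pieces of weight $p$
by $p-u_1$ pieces of weight $q$. This preserves the total weight and lowers the
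number of extra pieces, so the new collection can be divided into two parts of
weight at least $N$. If $n_1\ge p-u_1$, one of the parts has at least $p-u_1$
pieces of weight $q$. Undoing the replacement inside that part would divide the
original collection. This proves $(*)$.

Since $\sigma<2N$, there is an extra piece. By Lemma \ref{weights} and the
hypothesis on $\epsilon$, we may apply $(*)$ to this piece alone. Either
$u_1\le p/2$ or $u_2\le q/2$, so $(*)$ shows that $n_1\ge p/2$ and $n_2\ge q/2$
cannot both hold. Thus $\sigma<3N/2$ and $E>N/2$. By (\ref{Esigma}),
$$n_3>g/2-2\ge g_2>g_1 .$$
We may therefore apply $(*)$ to $g_2$ pieces of weight $W$, with
$(u_1,u_2)=(p-p_1,0)$, and to $g_1$ pieces of weight $W$, with
$(u_1,u_2)=(0,q-q_1)$. We obtain $n_1<p_1$ and $n_2<q_1$. Hence
$\sigma<(g_1+g_2)W\le N-W$, contrary to (\ref{Esigma}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{four}]
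Since $W$ is prime to $h$, we have $\ell=\lcm(gW,gh)=hN$. After multiplication
by $N$, the inequality $(1/\blam)\cdot\balpha\ge d$ says that the monomial
$x^{\balpha}$ has weight at least $dN$, where $x_1,x_2,x_3,x_4$ have weights
$$q,\qquad p,\qquad c+\frac1h,\qquad\frac1{h-1}.$$
Factor $x^{\balpha}$ into pieces $x_1$, $x_2$, $x_3^h$ and $x_4^{h-1}$, which have
weights $q$, $p$, $W$ and $1$, and one remaining factor $x_3^rx_4^{r'}$ with
$0\le r\le h-1$ and $0\le r'\le h-2$. Let $\epsilon$ be the integer part of the
weight of this factor. It is $cr$ or $cr+1$, and the second value requires
$r\ge2$, because $1/h+(h-2)/(h-1)<1$.

The total weight is still at least $dN$ if we count the remaining factor with
weight $\epsilon$. We treat it as the special piece if $\epsilon>0$, and discard
it otherwise. By Lemmas \ref{weights} and \ref{pieces}, $x^{\balpha}$ is
divisible by a product of $d$ monomials of weight at least $N$. So $I(\blam)$ is
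normal.

Next, the vector
$$\Bigl(1-\frac1p,\ \ 1-\frac1q,\ \ \frac1{gh},\ \ \frac{h-1}{hN}\Bigr)$$
is an element of $P$ of degree $2$. In a splitting, one summand $\bb$ has
$b_3=0$. Then $b_4$ is a multiple of $1/N$ that is less than $1/N$, so $b_4=0$.
As $p$ and $q$ are relatively prime, $\bb$ is $\e_1$ or $\e_2$, which is
impossible. By Theorem \ref{reciprocity}, $I(\blam')$ is not normal.
\end{proof}

\begin{cor}\label{optimal}
{\rm(a)} In Theorem \ref{main}{\rm(a)}, $\ell/m-1$ cannot be replaced by
$\ell/m-2$.

{\rm(b)} In Theorem \ref{main}{\rm(b)}, $\lambda_4>\ell-\lambda_i\lambda_j$ cannot
be replaced by $\lambda_4\ge\ell-\lambda_i\lambda_j$.

{\rm(c)} Fix $n\ge4$ and $\gamma<1$. In Theorem \ref{RRV}, $\lambda_n\ge\ell$
cannot be replaced by $\lambda_n\ge\gamma\ell$. In Theorem \ref{main}{\rm(c)},
$(n-1)/m$ cannot be replaced by $\gamma/m$, nor $m(m+n)/(2n-2)$ by $5m^2$.

In each case there are infinitely many counterexamples.
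\end{cor}

\begin{proof}
Part (a) is Example \ref{three}. In Proposition \ref{four} the only relatively
prime pair of entries of $\bmu$ is $p,q$, and $\lambda_4=\ell-pq\ge\ell/2$. This
gives (b).

By Remark \ref{repeat} we can lengthen both families to any $n\ge4$ without
changing $\ell$, $m$ or the last entry. In Proposition \ref{four} we have $m=gh$
and
$$\lambda_n/\ell=1-1/h,\qquad\ell-\lambda_n=N=4m^2+g<5m^2 .$$
This proves the first and last assertions of (c). In Example \ref{three} we have
$m=(k+1)^2$ and $\ell=m(k+2)$. So for large $k$ the second inequality of Theorem
\ref{main}(c) holds, and $\lambda_n=k\ge\gamma\ell/m$.
\end{proof}

\begin{remark}
We close with what is left open. We do not claim that the condition
$\lambda_4\ge\ell/2$ in Theorem \ref{main}(b) is sharp. In Theorem \ref{main}(c)
the orders of magnitude $\ell/m$ and $m^2$ are correct for each fixed $n\ge4$,
but our constants differ from those of the examples by factors of order $n$. We
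do not know whether they can be taken independent of $n$.
\end{remark}

\end{document}
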